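# The approximation property without the bounded approximation property in dual spaces of type 2 and in ultrapowers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck proved that the approximation property (AP) implies the bounded approximation property (BAP) for reflexive spaces and for separable dual spaces. Recent examples built from $\ell_1$ show that the implication fails for general dual spaces. We study two cases which these examples leave open:

(a) Does the AP imply the BAP for duals of spaces not containing $\ell_1$, or at least for dual spaces of nontrivial type?

(b) If all ultrapowers of a space have the AP, must they have the BAP? Equivalently, must the space have the uniform approximation property?

Both answers are negative. For every $q>2$ we construct a separable space $X$ of type 2 and cotype $q$, with $X^{**}/X$ reflexive, all of whose iterated duals have the AP and fail the BAP. We also construct a separable space without the BAP all of whose ultrapowers have the AP.

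---

All spaces are real, and unexplained terminology follows [C]. We write $p'$ for the exponent conjugate to $p$, and $1_A$ both for the indicator of $A$ and for multiplication by it. Constants $C$ depend only on the exponents involved.

**1.** Definition 1. A Banach space $X$ has the *AP* if its identity operator can be approximated by finite-rank operators uniformly on compact sets. It has the $\lambda$-*BAP* if these operators can be taken of norm at most $\lambda$, and the *BAP* if this is possible for some $\lambda$.

The AP and the $\lambda$-BAP pass from $X^*$ to $X$, and from $X$ to its 1-complemented subspaces. An $\ell_2$-sum of spaces with the AP has the AP (see [C]).

Grothendieck [G] showed that a reflexive space or a separable dual with the AP has the 1-BAP. The same holds for duals with the Radon–Nikodým property [DU, Ch. VIII]. Figiel and Johnson [FJ] separated the AP from the BAP by summing a sequence of renormings. For dual spaces the problem (see [Oj, Problem 2.1]) stood until 2026. Then OpenAI [OA] obtained renormings of $\ell_1$ failing the $\lambda$-BAP for any prescribed $\lambda$ (we quote this from [M]). Ma [M] summed them to get a dual space with the AP and without the BAP.

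In that example the AP of the dual is inherited from $\ell_\infty$, so the presence of $\ell_1$ is essential to the argument. The argument also gives no estimate uniform over the summands, which is what one needs for ultrapowers. I know of no earlier answer to (a) or (b). They are answered in Theorems 1 and 2, whose proofs do not use [OA] or [M].

Our construction has a feature in common with that of Ostrovskii [O, Theorems 3 and 4]. He destroys bounded approximation by means of the graph of an operator which identifies differently placed subspaces of a direct sum. In his Theorem 4 these are Euclidean blocks, and one summand comes from a James-type space. In our first example, graphs of operators join every level of a sum of two tree spaces to the next level. The blocks are spanned by random characters, as in Davie's construction [D], and the obstruction is detected by Enflo's averaged traces [E]. The rest of this section describes the part common to both examples.

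Let $T_n=\{-1,1\}^{n^2}$, and order $T=\bigcup_{n\ge2}T_n$ by extension of sequences. For $v\in T_n$ we call $|v|=n$ the *level* of $v$. Two nodes of $T_n$ are *neighbours* if their first $(n-1)^2$ coordinates agree. Give $\Delta=\{-1,1\}^{\mathbb N}$ its Haar probability measure. For $\omega\in\Delta$ let $\omega|n\in T_n$ consist of the first $n^2$ coordinates of $\omega$. The unit vectors of $c_{00}(T)$ are denoted by $e_v$.

Put $d_n=2^{(n-1)^2-1}$ and $E_n=\ell_2^{d_n}$. Let $E$ be the algebraic orthogonal sum of the $E_n$, $n\ge2$, and let $P_n$ be the projection onto $E_2\oplus\dots\oplus E_n$.

Call a character of the group $T_n$ *new* if it depends on at least one of the last $2n-1$ coordinates. There are $2^{n^2}-2^{(n-1)^2}\ge d_n+d_{n+1}$ new characters. Choose pairwise distinct ones, $\alpha_{n,i}$ $(i\le d_n)$ and $\beta_{n,i}$ $(i\le d_{n+1})$, and choose signs $\epsilon_{n,i}$. For $v\in T_n$ put
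$$
\xi_v=d_n^{-1/2}(\alpha_{n,i}(v))_i\in E_n,\qquad
\zeta_v=d_{n+1}^{-1/2}(\epsilon_{n,i}\beta_{n,i}(v))_i\in E_{n+1},
$$
$$
f_v=(\xi_v+\zeta_v)/\sqrt2,\qquad g_v=(\xi_v-\zeta_v)/\sqrt2 .
$$
These are unit vectors, $f_v\perp g_v$, and the vectors $\xi_v$, $v\in T_n$, span $E_n$. Define $F,G:E\to c_{00}(T)$ and their transposes by
$$
Fx(v)=\langle x,f_v\rangle,\quad Gx(v)=\langle x,g_v\rangle,\quad F'e_v=f_v,\quad G'e_v=g_v .
$$
We call $FF'-I$, $GG'-I$, $FG'$ and $GF'$ the *error matrices*. Put
$$
\theta_n=3n\,d_n^{-1/2},\qquad \gamma_n=\theta_n+4^{1-n}.
$$
The sequence $\theta_n$ decreases, and $\gamma_n=O(4^{-n})$.

**Lemma 1.** *The characters and signs can be chosen so that the following holds for every error matrix $\Lambda$ and every $v\in T_n$. The function $\Lambda e_v$ vanishes outside the levels $n-1,n,n+1$. Its modulus is at most $\gamma_n$ at the neighbours of $v$ and at most $\theta_n$ elsewhere.*

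Proof. We use Hoeffding's inequality [Ho]: the mean of $d$ variables with values in $[-1,1]$, either independent or sampled without replacement, differs from its expectation by more than $\theta$ with probability at most $2e^{-d\theta^2/2}$.

Choose the characters of level $n$ uniformly without replacement. For $u\ne v$ in $T_n$, the numbers $\langle\xi_u,\xi_v\rangle$ and $\langle\zeta_u,\zeta_v\rangle$ are sample means of the values of new characters at $uv$. Their expectation is $-1/(2^{2n-1}-1)$ if $u,v$ are neighbours, and $0$ otherwise. Since $4\cdot2^{n^2}e^{-9n^2/2}<1$, some choice makes all deviations at most $\theta_n$.

With all characters fixed, choose the signs $\epsilon_{n-1,i}$ independently. Since $2\cdot4^{n^2}e^{-9n^2/2}<1$, some choice gives $|\langle\xi_u,\zeta_v\rangle|\le\theta_n$ for all $u\in T_n$, $v\in T_{n-1}$.

The diagonal entries of $\Lambda$ are zero. Within one level the other entries are $\frac12(\langle\xi_u,\xi_v\rangle\pm\langle\zeta_u,\zeta_v\rangle)$. Between consecutive levels they have the form $\pm\frac12\langle\xi_u,\zeta_v\rangle$. All remaining entries vanish. ∎

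Fix such a choice. The transpose of an error matrix is an error matrix, so Lemma 1 also applies to rows. For $m\le n$ write
$$
f_\omega^{m,n}=\sum_{j=m}^n f_{\omega|j},\qquad g_\omega^{m,n}=\sum_{j=m}^n g_{\omega|j}.
$$

**Proposition.** *Let $X$ be the completion of $\bigoplus_{n\ge N}E_n$ under a norm for which the vectors $\xi_v$ and the functionals $\langle\cdot,\xi_v\rangle$, $|v|\ge N$, are uniformly bounded. Suppose that for some $m\ge N$*
$$
\|g_\omega^{m,n}\|_X\le A,\qquad \|\langle\cdot,f_\omega^{m,n}\rangle\|_{X^*}\le B\qquad(\omega\in\Delta,\ n\ge m).
$$
*Then $X$ fails the $\lambda$-BAP for every $\lambda<1/(2AB)$.*

Proof. Let $(u_{n,i})_i$ be the standard basis of $E_n$. For an operator $S$ on $X$ put $\tau_n(S)=d_n^{-1}\sum_i\langle Su_{n,i},u_{n,i}\rangle$. Regarded as functions on $\Delta$, all the $\alpha_{n,i}$ and $\beta_{n,i}$ are distinct characters, so they are orthonormal. Hence
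$$
\tau_n(S)=\int\langle S\xi_{\omega|n},\xi_{\omega|n}\rangle\,d\omega \tag{1}
$$
and
$$
2\int\langle Sg_\omega^{m,n},f_\omega^{m,n}\rangle\,d\omega
=\sum_{j=m}^n(\tau_j(S)-\tau_{j+1}(S))=\tau_m(S)-\tau_{n+1}(S). \tag{2}
$$
As $|v|\to\infty$, the functionals $\langle\cdot,\xi_v\rangle$ tend to zero pointwise, and therefore uniformly on compact sets. For compact $S$, (1) gives $\tau_n(S)\to0$, and then (2) gives $|\tau_m(S)|\le2AB\|S\|$. But $\tau_m(S)\to1$ when $S$ tends to the identity on $E_m$. ∎

**2.** Definition 2. Let $\varepsilon_i$ be independent random signs. A space has *type* $s$ if $(\mathbb E\|\sum\varepsilon_ix_i\|^2)^{1/2}$ is at most a fixed multiple of $(\sum\|x_i\|^s)^{1/s}$ for all finite families $(x_i)$. It has *cotype* $r$ if this average is at least a fixed positive multiple of $(\sum\|x_i\|^r)^{1/r}$.

By Kahane's inequality any finite moment of order at least one may be used here. Type and cotype pass from a space $Z$ to $\ell_2(Z)$ and to subspaces. If $Z$ has type $s$, then $Z^*$ has cotype $s'$. If $Z$ has type $s>1$ and cotype 2, then $Z^*$ has type 2, by Pisier's $K$-convexity theorem [P].

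**Theorem 1.** *For every $q>2$ there is a separable Banach space $X$ of type 2 and cotype $q$ such that $X^{**}/X$ is reflexive and each of the spaces $X,X^*,X^{**},\dots$ has the AP and fails the BAP.*

Proof. We first describe the spaces to be joined. They are tree versions of the spaces of Pisier and Xu [PX]. Lemma 2 adapts the analysis by Lindenstrauss and Stegall [LS] of the James tree space [J], and Lemma 3 follows the method of [PX]. We prove both in the form needed.

A *segment* is a set $I=\{w\in T:u\le w\le v\}$. For a function $a$ from $T$ to a normed space put $a(I)=\sum_{w\in I}a(w)$. Let $K_m(a)$ be the supremum of $\sum_j\|a(I_j)\|$ over all families of at most $m$ disjoint segments. For $1<p<\infty$ define
$$
\kappa_k(a)=2^{-k/p'}K_{2^k}(a),\qquad \|a\|_{V_p}=\Big(\sum_{k\ge0}\kappa_k(a)^2\Big)^{1/2}.
$$
Let $V_p$ be the completion of $c_{00}(T)$ in this norm, and let $V_p^0\subset V_p^*$ be the closed span of the coordinate functionals. Restriction to any interval of levels is a contraction on $V_p$. We denote restriction to the levels $\le n$ by $\pi_n$. The functionals $a\mapsto a(I)$ and $\sigma_\omega(a)=\sum_na(\omega|n)$ have norm at most one.

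If $a$ is supported on one level, $K_m(a)$ is the sum of the $m$ largest values of $|a|$. The resulting norm is a standard norm of the Lorentz space $\ell_{p,2}$, and we denote it by $\|\cdot\|_{p,2}$ on any index set. Recall that $\ell_{p,2}$ is reflexive, its unit vectors form a symmetric basis, its dual is $\ell_{p',2}$ with an equivalent norm, and $\|1_A\|_{p,2}\le C|A|^{1/p}$ (see [BL]).

If the nodes $\omega_j|n$ are distinct and $a$ vanishes on the levels $<n$, the definition gives
$$
\|(\sigma_{\omega_j}(a))_j\|_{p,2}\le\|a\|_{V_p}. \tag{3}
$$

**Lemma 2.** *The space $V_p$ is canonically the dual of $V_p^0$. The span of $V_p^0$ and the functionals $\sigma_\omega$ is dense in $V_p^*$. In $V_p^*/V_p^0$ the classes of the $\sigma_\omega$ are equivalent to the unit vector basis of $\ell_{p',2}(\Delta)$.*

Proof. Let $a$ be any scalar function on $T$ with $\sup_n\|\pi_na\|<\infty$. By monotone convergence $\sum\kappa_k(a)^2<\infty$, so $K_m(a)=o(m)$. Hence there is no infinite disjoint family of segments on which $|a(I)|$ is bounded away from zero. It follows that $K_1(a-\pi_na)\to0$. Since $K_m\le mK_1$, dominated convergence gives $\|a-\pi_na\|\to0$. Thus the levels form a monotone boundedly complete decomposition, which proves the first assertion.

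By the Hahn–Banach theorem every element of $V_p^*$ is a norm convergent sum $\sum\phi_k$ with $|\phi_k|\le c_k\kappa_k$ and $(c_k)\in\ell_2$. So the $K_1$-continuous functionals are dense. Associate with $a$ the continuous function $(\omega,n)\mapsto\sum_{j\le n}a(\omega|j)$ on $\Delta\times\{2,3,\dots,\infty\}$. Its supremum norm is equivalent to $K_1(a)$. Hence a $K_1$-continuous functional is given by a measure on this compact space.

The part of the measure with $n<\infty$ gives an element of $V_p^0$. The atoms with $n=\infty$ give an absolutely convergent combination of the $\sigma_\omega$. There remains a nonatomic measure $\mu$ on $\Delta$, and we may assume $\|\mu\|\le1$. Given $k$, for large $n$ every set $\Delta_v=\{\omega:\omega|n=v\}$ satisfies $|\mu|(\Delta_v)\le2^{-k}$. Segments starting at different nodes of $T_n$ are disjoint, so
$$
\Big|\int\sigma_\omega(a-\pi_{n-1}a)\,d\mu\Big|
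\le\sum_{v\in T_n}|\mu|(\Delta_v)\sup_{\min I=v}|a(I)|
\le2^{-k}K_{2^k}(a)\le2^{-k/p}\|a\|.
$$
Thus $\mu$ also gives an element of $V_p^0$.

Finally, the distance from a finite sum $\phi=\sum c_j\sigma_{\omega_j}$ to $V_p^0$ is $\lim_n\|\phi\circ(I-\pi_n)\|$. By (3) this is at most the norm of $(c_j)$ in $\ell_{p,2}^*$. Testing on one distant level gives equality. ∎

**Lemma 3.** *If $1\le s<p<r<\infty$ and $s\le2\le r$, then $V_p$ has type $s$ and cotype $r$.*

Proof. Let $L_s$ and $L_r$ be taken over a finite set with positive weights. For a finitely supported $a:T\to L_r$, denote by $a^y$ its scalar section at a point $y$ of this set. We shall prove
$$
\|a\|_{V_p(L_s)}\le C\|a\|_{L_s(V_p)},\qquad
\|a\|_{L_r(V_p)}\le C\|a\|_{V_p(L_r)}. \tag{4}
$$

Take at most $2^k$ disjoint segments. For $j\ge2^i$, the $j$-th largest of the numbers $|a^y(I_l)|$ is at most $2^{-i/p}\kappa_i(a^y)$. Therefore
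$$
\Big(\sum_l|a^y(I_l)|^s\Big)^{1/s}\le\sum_{i\le k}2^{i(1/s-1/p)}\kappa_i(a^y).
$$
Regard $a$ as $L_s$-valued. Taking $L_s$-norms and applying Hölder's inequality in $l$, we get
$$
\kappa_k(a)\le\sum_{i\le k}2^{-(k-i)(1/s-1/p)}\|\kappa_i(a^y)\|_{L_s}.
$$
Young's convolution inequality and Minkowski's inequality ($s\le2$) yield the first estimate in (4).

Now regard $a$ as $L_r$-valued. The numbers $\lambda_k=2^{-k}K_{2^k}(a)$ decrease to zero. Call a segment *large* if $\|a(I)\|>\lambda_k$. A disjoint family of large segments has fewer than $2^k$ members.

We build a set $A_k$ meeting all large segments. Among the large segments not yet met, choose one whose least node has maximal level, add that node to $A_k$, and repeat. If a later segment intersected an earlier one, it would contain the least node of the earlier one. So the chosen segments are disjoint, and the process stops with $|A_k|<2^k$.

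Write $\hat a(v)=\sum_{w\le v}a(w)$. Define $a_k$ by $\hat a_k(v)=\hat a(u)$, where $u$ is the last node of $A_k$ with $u\le v$, and by $\hat a_k(v)=0$ if there is no such node. Then $a_k$ is supported on $A_k$, $a_0=0$, and $\|\hat a(v)-\hat a_k(v)\|\le\lambda_k$. Hence $a=\sum_kb_k$ pointwise, where $b_k=a_{k+1}-a_k$. The function $b_k$ is supported on $D_k=A_k\cup A_{k+1}$, and $|D_k|\le3\cdot2^k$. Put
$$
h_k(v,y)=|\hat b_k^y(v)|+|b_k^y(v)|,\qquad
\eta_k(y)=2^{k/p-k/r}\Big(\sum_{v\in D_k}h_k(v,y)^r\Big)^{1/r}.
$$
We have $\|h_k(v,\cdot)\|_{L_r}\le6\lambda_k$, so $\|\eta_k\|_{L_r}\le18\kappa_k(a)$.

If $u$ and $v$ are the first and last nodes of $I\cap D_k$, then $|b_k^y(I)|\le h_k(u,y)+h_k(v,y)$. By Hölder's inequality,
$$
\kappa_j(b_k^y)\le6\cdot2^{-j/p'}\,2^{\min(j,k)/r'}\,2^{k/r-k/p}\,\eta_k(y)
\le6\cdot2^{-c|j-k|}\eta_k(y),
$$
where $c=\min(1/p-1/r,1/p')>0$. Young's inequality gives $\|a^y\|_{V_p}\le C(\sum_k\eta_k(y)^2)^{1/2}$. Minkowski's inequality ($r\ge2$) now gives the second estimate in (4).

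Given finitely many $z_i\in c_{00}(T)$, put $z=(z_i)_i$ and $a=\sum\varepsilon_iz_i$. Khintchine's inequality, applied on each segment, gives
$$
\|a\|_{V_p(L_r)}\le C\|z\|_{V_p(\ell_s)},\qquad
\|z\|_{V_p(\ell_r)}\le C\|a\|_{V_p(L_s)}.
$$
Combined with (4), the first inequality yields type $s$ and the second yields cotype $r$. ∎

We return to the theorem. Fix $2<p<q$ and put $V=V_p$, $W=V_{p'}^0$. We regard $c_{00}(T)$ as a dense subspace of each. By Lemma 3, $V$ has type 2 and cotype $q$, while $V_{p'}$ has type $q'$ and cotype 2. Hence $W$ also has type 2 and cotype $q$.

Indicators of segments have norm at most one in $W$. On a single level the norms of $V$ and $W$ are both equivalent to $\|\cdot\|_{p,2}$, uniformly in the level. By Lemma 1, for every error matrix $\Lambda$ and $v\in T_n$,
$$
\|\Lambda e_v\|_V+\|\Lambda e_v\|_W\le\delta_n:=C\big(2^{(n+1)^2/p}\theta_n+4^{n/p-n}\big). \tag{5}
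$$
Since $p>2$, we have $\sum\delta_n<\infty$.

Embed $E$ in $V\oplus_2W$ by $x\mapsto(Fx,Gx)$, and let $Z$ be the closure of the image. For $n\ge3$ the image of $E_n$ is the graph of an isomorphism from a space of pairs $(b,-b)$ on level $n-1$ onto a space of pairs $(a,a)$ on level $n$. These are the graphs mentioned in Section 1.

**Lemma 4.** *The space $Z^*$ has the BAP.*

Proof. We have
$$
FP_nx=\pi_{n-1}Fx+\tfrac12\,1_{T_n}(Fx+Gx),\qquad
GP_nx=\pi_{n-1}Gx+\tfrac12\,1_{T_n}(Fx+Gx). \tag{6}
$$
The norms of $V$ and $W$ are uniformly equivalent on levels, so $M=\sup_n\|P_n\|_{Z\to Z}<\infty$.

Put $\phi_\omega(x)=\sigma_\omega(Fx)$. The space $Z^*$ is a quotient of $V^*\oplus V_{p'}$. By Lemma 2, the functionals $\phi_\omega$ and $\langle\cdot,z\rangle$, $z\in E$, span a dense subspace of $Z^*$.

Fix distinct $\omega_1,\dots,\omega_k$ and define finite-rank operators
$$
S_nx=P_nx+\sum_{j=1}^k\phi_{\omega_j}(x-P_nx)\,f_{\omega_j|(n+1)} .
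$$
The function $F(x-P_nx)$ vanishes on the levels $<n$. For large $n$, (3) and (5) give
$$
\|(\phi_{\omega_j}(x-P_nx))_j\|_{p,2}\le(1+M)\|x\|,
$$
$$
\Big\|\sum_jc_jf_{\omega_j|(n+1)}\Big\|_Z\le(1+2k\delta_{n+1})\|c\|_{p,2}\le2\|c\|_{p,2}.
$$
Thus $\|S_n\|\le3M+2$ for large $n$. Each functional $\langle\cdot,z\rangle$, $z\in E$, is eventually fixed by $S_n^*$. By (5), the matrix $(\phi_{\omega_i}(f_{\omega_j|(n+1)}))_{i,j}$ tends to the identity matrix, so $\|S_n^*\phi_{\omega_i}-\phi_{\omega_i}\|\to0$ for each $i$.

Hence the identity of $Z^*$ can be approximated on every finite subset of a dense subspace by finite-rank operators of norm at most $3M+2$. ∎

**Lemma 5.** *The quotient $Z^{**}/Z$ is isomorphic to $\ell_{p,2}(\Delta)\oplus\ell_{p,2}(\Delta)$, and all iterated duals of $Z$ have the BAP.*

Proof. By Lemma 2, $W^{**}/W=V_{p'}^*/V_{p'}^0$ is isomorphic to $\ell_{p,2}(\Delta)$. Its unit vectors are the classes of the weak$^*$ limits of $\sum_{j=2}^ne_{\omega|j}$. Also $V^{**}=V\oplus(V_p^0)^\perp$, and $(V_p^0)^\perp=(V^*/V_p^0)^*$ is isomorphic to $\ell_{p,2}(\Delta)$. Its unit vectors are the weak$^*$ limits of $e_{\omega|n}$, as one sees by testing on coordinate functionals and on the functionals $\sigma_{\omega'}$.

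For any closed subspace $Z$ of a Banach space $U$, the natural map $Z^{**}/Z\to U^{**}/U$ is an isomorphic embedding. Indeed, for $z^{**}\in Z^{\perp\perp}$ and $u\in U$ we have $\operatorname{dist}(u,Z)\le\|z^{**}-u\|$, and so $\operatorname{dist}(z^{**},Z)\le2\|z^{**}-u\|$.

Take $U=V\oplus_2W$. By (5), the vector $f_{\omega|n}\in Z$ differs from $(e_{\omega|n},0)$ by a vector tending to zero. The vector $g_\omega^{2,n}\in Z$ differs from $(0,\sum_{j=2}^ne_{\omega|j})$ by a partial sum of an absolutely convergent series in $U$. So the range of the embedding contains all unit vectors of both summands, and the embedding is onto.

The space $H=(Z^{**}/Z)^*$ is therefore reflexive and has the BAP. Since $Z^{***}\cong Z^*\oplus H$, every odd dual of $Z$ is a direct sum of $Z^*$ and finitely many copies of $H$. It has the BAP by Lemma 4, and the even duals inherit the BAP from the odd ones. ∎

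For $t\in\mathbb N$ let $Z_t$ be $Z$ with the equivalent norm
$$
\|x\|_t=(t^2\|Fx\|_V^2+\|Gx\|_W^2)^{1/2}.
$$
Since $\xi_v=(f_v+g_v)/\sqrt2$, the vectors $\xi_v$ and the functionals $\langle\cdot,\xi_v\rangle$ are uniformly bounded on $Z_t$. The number $\langle x,f_\omega^{m,n}\rangle$ is the sum of $Fx$ over a segment, so its modulus is at most $\|x\|_t/t$. If $m$ is large, (5) gives
$$
\|g_\omega^{m,n}\|_t\le1+(t+1)\sum_{j\ge m}\delta_j\le2 .
$$
By the Proposition, $Z_t$ fails the $\lambda$-BAP for $\lambda<t/4$.

Let $X=(\sum_tZ_t)_2$. It fails the BAP, and hence so do all its duals. Each iterated dual of $X$ is the $\ell_2$-sum of the corresponding duals of the $Z_t$. By Lemma 5 it has the AP, and so does $X$. The quotient $X^{**}/X=(\sum_tZ_t^{**}/Z_t)_2$ is reflexive. Finally, $x\mapsto(tFx,Gx)$ embeds $Z_t$ isometrically in $V\oplus_2W$. So $X$ is a subspace of $\ell_2(V\oplus_2W)$, and it has type 2 and cotype $q$. This finishes the proof of Theorem 1. ∎

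**Corollary.** *The AP does not imply the BAP for dual spaces of type 2, for dual spaces of cotype 2 and nontrivial type, or for duals of separable spaces not containing $\ell_1$.*

Proof. Use $X^{**}$ for the first class and $X^*$ for the other two. The space $X^*$ has nontrivial type by [P]. ∎

**Remark.** Theorem 1 is sharp in two respects. One cannot take $q=2$, because a space of type 2 and cotype 2 is isomorphic to a Hilbert space [K]. One cannot make $X^{**}/X$ separable, because then $X^*$ is separable and Grothendieck's theorem applies.

**3.** Definition 3. A space is $(k,\delta,\lambda,R)$-*approximable* if, for any $x^1,\dots,x^k$ in its unit ball, there is an operator $S$ with
$$
\|S\|\le\lambda,\qquad \operatorname{rank}S\le R,\qquad \|Sx^j-x^j\|\le\delta\quad(j\le k).
$$
It has the $\lambda$-*uniform approximation property* ($\lambda$-UAP) if such an $R$ exists for every $k$ and $\delta>0$. It has the *UAP* if it has the $\lambda$-UAP for some $\lambda$.

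Since $\delta$ is arbitrary, it is enough to test vectors from a dense subspace. The UAP goes back to Pełczyński and Rosenthal [PR]. Heinrich [H1], [H2, §9] proved that $X$ has the UAP if and only if all its ultrapowers have the BAP, and that $X$ has the UAP if and only if $X^*$ has it.

For superreflexive $X$, Grothendieck's theorem allows one to replace the BAP by the AP in the first of these results. A positive solution of Grothendieck's problem would have allowed this for every $X$, since the bidual of an ultrapower is complemented in another ultrapower. We show that the AP of all ultrapowers does not even give the BAP of the space itself.

**Theorem 2.** *There is a separable Banach space which fails the BAP and all of whose ultrapowers have the AP.*

Proof. We shall sum spaces whose approximation constants tend to infinity, but for which more and more vectors are needed to detect this. We begin with a fact about inner product spaces.

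**Lemma 6.** *Let $\nu$ be a seminorm on an inner product space, and let $\nu(z^j)\le\delta/k$ for $j\le k$. Then there is an orthogonal projection $Q$ of rank at most $k$ such that $\nu(z)\le\|z\|_2$ on the range of $Q$ and*
$$
\|z^j-Qz^j\|_2\le\delta,\qquad\nu(z^j-Qz^j)\le\delta\qquad(j\le k).
$$

Proof. Define $Uc=\sum c_jz^j$ on $\ell_2^k$. Then $\nu(Uc)\le\delta\|c\|_2$. Let $P$ be the spectral projection of $U^*U$ for $(\delta^2,\infty)$, and let $Q$ project orthogonally onto the range of $UP$. We have $QU=UP$, $\|U(I-P)\|\le\delta$, and $\|Uc\|_2\ge\delta\|c\|_2$ on the range of $P$. These relations give all three estimates. ∎

For $a\in c_{00}(T)$ put
$$
\|a\|_{1,\infty}=\sum_n\max_{v\in T_n}|a(v)|,\qquad
\|a\|_{\infty,1}=\max_n\sum_{v\in T_n}|a(v)| .
$$
For $t\ge1$ let $Y_t$ and $Y_*$ be the completions of $c_{00}(T)$ under the norms
$$
\|a\|_{Y_t}=\max(\|a\|_2,\,t\|a\|_{1,\infty}),\qquad
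\|a\|_{Y_*}=\inf_{a=b+w}(\|b\|_2+\|w\|_{\infty,1}).
$$
The dual of $Y_*$ is $Y_1$. The next proof uses averaging over cells, in the manner of [PR] and [LT].

**Lemma 7.** *The spaces $Y_t$ have the 3-UAP, with a rank bound independent of $t$. The space $Y_*$ has the $\mu$-UAP for some $\mu$.*

Proof. The second assertion follows from the first by Heinrich's duality theorem.

Write $\nu=t\|\cdot\|_{1,\infty}$. Take $0<\delta<1$ and finitely supported $a^1,\dots,a^k$ in the unit ball of $Y_t$. Put
$$
u=\max_j|a^j|,\qquad b_n=\max_{T_n}u,\qquad \eta=\delta/(3k^2).
$$
Then $\|u\|_2^2\le k$ and $t\sum b_n\le k$. We shall remove three sets $\Omega_i\subset T$, each satisfying $\nu(1_{\Omega_i}u)\le\eta k$.

The first is $\Omega_1=\{v:u(v)\le\eta b_{|v|}\}$. Give each $v\in T_n\setminus\Omega_1$ a *colour* $c(v)$ in the finite set $\Gamma=(\eta^2\mathbb Z\cap[-1,1])^k$ so that
$$
|a^j(v)-b_nc_j(v)|\le\eta^2b_n\le\eta u(v). \tag{7}
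$$
A *cell* $(n,c)$ is the set of all nodes of level $n$ and colour $c$, when this set is nonempty. Let $m_{n,c}$ be its cardinality, and call $\rho_{n,c}=m_{n,c}b_n/t$ its *weight*. We have
$$
\sum\rho_{n,c}\,tb_n=\sum m_{n,c}b_n^2\le k/\eta^2 .
$$
So we may take for $\Omega_2$ the union of the cells of weight greater than $\eta^{-3}$.

Let $L$ be a positive integer and $\sigma=2^{-L}\eta^{-3}$. The weight of each remaining cell lies in $(0,\sigma]$ or in one of the dyadic intervals $(2^{i-1}\sigma,2^i\sigma]$, $1\le i\le L$. Call two levels equivalent if their remaining cells have the same colours and, for each colour, the weights lie in the same interval. There are at most $(L+2)^{|\Gamma|}$ classes.

For a class $A$ put $B_A=\sum_{n\in A}b_n$. Let $\Omega_3$ be the union of the levels in the classes with $tB_A<\sigma|\Gamma|$. Then $\nu(1_{\Omega_3}u)\le\sigma|\Gamma|(L+2)^{|\Gamma|}$. This is at most $\eta k$ for a suitable $L$ depending only on $k$ and $\delta$.

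Put $\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$, so that $\nu(1_\Omega a^j)\le\delta/k$. Lemma 6 gives a projection $Q$ of rank at most $k$ which is contractive on $Y_t$ and moves each $1_\Omega a^j$ by at most $\delta$.

Let $\bar a_{n,c}$ be the mean of a function $a$ over the cell $(n,c)$. Define $S_0a=0$ on $\Omega$. On a cell $(n,c)$ outside $\Omega$, with $n$ in the class $A$, let $S_0a$ take the value
$$
\frac{b_n}{B_A}\sum_{l\in A}\bar a_{l,c}.
$$
The rank of $S_0$ is at most $|\Gamma|(L+2)^{|\Gamma|}$. With $\nu_A=t\sum_{l\in A}\max_{T_l}|a|$ we have $\nu(S_0a)\le\sum_A\nu_A=\nu(a)$.

The pair $(A,c)$ contributes to $\|S_0a\|_2^2$ at most
$$
\frac{t\max_{n\in A}\rho_{n,c}}{B_A}\Big(\sum_{l\in A}\bar a_{l,c}\Big)^2. \tag{8}
$$
If the weights lie in $(0,\sigma]$, this is at most $\sigma\nu_A^2/(tB_A)\le\nu_A^2/|\Gamma|$. If they lie in a dyadic interval, use the Cauchy–Schwarz inequality and
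$$
\sum_{l\in A}\frac1{m_{l,c}}\le\frac{B_A}{t\min_{l\in A}\rho_{l,c}}
$$
to bound (8) by $2\sum_{l\in A}m_{l,c}\bar a_{l,c}^2$. Summing, we get $\|S_0a\|_2^2\le\nu(a)^2+2\|a\|_2^2$. Hence $\|S_0\|\le2$.

The operator $S_0$ fixes the function equal to $b_{|v|}c_j(v)$ outside $\Omega$ and to zero on $\Omega$. By (7) this function is within $\eta k\le\delta/3$ of $1_{T\setminus\Omega}a^j$. Therefore $S_0+Q1_\Omega$ has norm at most 3 and moves each $a^j$ by at most $2\delta$. Its rank is bounded in terms of $k$ and $\delta$. ∎

Fix $t\ge1$ and $N\ge2$. We now keep only the spaces $E_n$ with $n\ge N$ and the nodes of level at least $N$, and restrict $F,G,F',G'$ accordingly. Lemma 1 remains valid. For finitely supported $x,h,w$ define
$$
|x|=\inf\{\|h\|_2+\|w\|_{\infty,1}:x=h+G'w\},\qquad
\|x\|=\max(|x|,\,t\|Fx\|_{1,\infty}).
$$
The component of $x$ in any $E_n$ has Euclidean norm at most $\sqrt2|x|$. So these are norms, and
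$$
\|Fx\|_\infty\le2|x|,\qquad\|Gx\|_\infty\le2|x|. \tag{9}
$$
Let $X_{t,N}$ be the completion under $\|\cdot\|$.

Since $P_nG'w=G'\pi_{n-1}w+2^{-1/2}\sum_{v\in T_n}w(v)\xi_v$, we have $|P_nx|\le2|x|$. By (6) and (9), $\|FP_nx\|_{1,\infty}\le\|Fx\|_{1,\infty}+2|x|$. Thus
$$
\|P_n\|\le2t+1 . \tag{10}
$$

We have $\|\xi_v\|\le2t$, and the functionals $\langle\cdot,\xi_v\rangle$ have norm at most $\sqrt2$. Moreover,
$$
|\langle x,f_\omega^{N,n}\rangle|\le\|x\|/t,\qquad
|g_\omega^{N,n}|\le1,\qquad
\|Fg_\omega^{N,n}\|_{1,\infty}\le3\sum_{j\ge N}\gamma_j .
$$
By the Proposition, $X_{t,N}$ fails the $\lambda$-BAP for $\lambda<t/2$ whenever
$$
3t\sum_{j\ge N}\gamma_j\le1. \tag{11}
$$

The next lemma is the main step. It shows that a bounded number of vectors on distant levels cannot detect this failure. Put $\lambda_0=21+4\mu$.

**Lemma 8.** *For every $k$ and $\delta>0$ there is $R=R(k,\delta)$, and for every $t$ there is $n_0=n_0(k,\delta,t)$, with the following property. Let $N$ be arbitrary, and let $x^1,\dots,x^k$ in the unit ball of $X_{t,N}$ have zero components in $E_n$ for $n<n_0$. Then some operator of norm at most $\lambda_0$ and rank at most $R$ moves each $x^j$ by at most $\delta$.*

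Proof. It suffices to obtain the error $9\delta$ for finitely supported vectors and $\delta<1$. Choose $n_0\ge3$ so that $8\gamma_n\le n^{-4}$ for $n\ge n_0-1$ and
$$
\varepsilon:=\sum_{n\ge n_0-1}(48kn^4\gamma_n+n^{-2})\le\frac{\delta}{16kt}.
$$
Let $D$ be the set of nodes $v$ at which some $|Fx^j(v)|$ or some $|Gx^j(v)|$ exceeds $|v|^{-2}$. It is a finite set lying in the levels $\ge n_0-1$.

Suppose that $|Fx^j|>n^{-2}$ at $m$ nodes of $T_n$. Pairing $x^j$ with a signed sum of the corresponding vectors $f_v$ gives
$$
mn^{-2}\le2(m+m^2\gamma_n)^{1/2},
$$
whence $m\le8n^4$. The same holds for $G$, so $|D\cap T_n|\le16kn^4$. In particular $3\sum_{v\in D}\gamma_{|v|}\le\varepsilon$. Lemma 1, applied to rows and to columns, now shows that every error matrix satisfies
$$
\|1_D\Lambda w\|_1\le\varepsilon\|w\|_{\infty,1},\qquad
\|\Lambda1_Da\|_{1,\infty}\le\varepsilon\|a\|_\infty . \tag{12}
$$
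The absolute row and column sums of $1_D\Lambda1_D$ are at most $16\varepsilon\le1$. Hence $1_DF$, $1_DG$ and their transposes have Euclidean operator norm at most 2.

We claim that each of the following operators has norm at most 2:
$$
U_1=1_DF:X_{t,N}\to Y_t,\qquad J_1=F'1_D:Y_t\to X_{t,N},
$$
$$
U_2=1_DG:X_{t,N}\to Y_*,\qquad J_2=G'1_D:Y_*\to X_{t,N}.
$$
Indeed, if $x=h+G'w$, then
$$
U_1x=1_DFh+1_DFG'w,\qquad U_2x=1_DGh+1_Dw+1_D(GG'-I)w .
$$
By (12), $\|U_1x\|_2\le2|x|$ and $\|U_2x\|_{Y_*}\le2|x|$. Also $t\|U_1x\|_{1,\infty}\le\|x\|$. In the other direction, the definition of $|\cdot|$ gives $|J_1a|\le2\|a\|_2$ and $|J_2a|\le2\|a\|_{Y_*}$, while (12) gives
$$
t\|FJ_1a\|_{1,\infty}\le t\|a\|_{1,\infty}+t\varepsilon\|a\|_\infty,\qquad
t\|FJ_2a\|_{1,\infty}\le t\varepsilon\|a\|_\infty .
$$
Since $t\varepsilon\le1$, the claim follows.

Put $\Pi=J_1U_1+J_2U_2$ and $z^j=x^j-\Pi x^j$. Then $\|\Pi\|\le8$ and
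$$
Fz^j=(I-1_D)Fx^j-(FF'-I)1_DFx^j-FG'1_DGx^j .
$$
By the definition of $D$, (9) and (12), we get $\|Fz^j\|_{1,\infty}\le5\varepsilon$. In the same way $\|Gz^j\|_{1,\infty}\le5\varepsilon$. So Lemma 6 applies to the vectors $z^j$ and the seminorm
$$
\nu(z)=t\max(\|Fz\|_{1,\infty},\|Gz\|_{1,\infty}).
$$
Let $Q$ be the resulting projection. Since $\|z\|\le\max(\|z\|_2,\nu(z))$, we have $\|z^j-Qz^j\|\le\delta$.

For $z$ in the range of $Q$ we have $\|z\|\le\|z\|_2$. For such $z$ and for $x=h+G'w$,
$$
|\langle z,x\rangle|\le\|z\|_2\|h\|_2+\|Gz\|_{1,\infty}\|w\|_{\infty,1}
\le\|z\|_2(\|h\|_2+\|w\|_{\infty,1}).
$$
Taking $z=Qx$ gives $\|Qx\|\le\|Qx\|_2\le|x|$. Thus $Q$ extends to a contraction on $X_{t,N}$.

By Lemma 7 there are operators $S_1$ on $Y_t$ and $S_2$ on $Y_*$, of norms at most $3$ and $\mu$, such that $S_i$ moves each $U_ix^j$ by at most $2\delta$. Their ranks are bounded in terms of $k$ and $\delta$. The operator
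$$
S=J_1S_1U_1+J_2S_2U_2+Q(I-\Pi)
$$
has norm at most $12+4\mu+9=\lambda_0$ and rank bounded in terms of $k$ and $\delta$. It moves each $x^j$ by at most $9\delta$. ∎

Lemma 8 also shows that each $X_{t,N}$ has the UAP. Given $x^1,\dots,x^k$ in the unit ball, enlarge $n_0$ so that $n_0>N$ and put $P=P_{n_0-1}$. By (10), the lemma applies to the vectors $(I-P)x^j/(2t+2)$. Let $S$ be the operator it provides. Then $P+S(I-P)$ has norm at most $(2t+2)(1+\lambda_0)$, its rank is bounded independently of the vectors, and it moves each $x^j$ by at most $(2t+2)\delta$.

We also need a quantitative form of the known stability of the UAP under $\ell_2$-sums (compare [H2, §9]).

**Lemma 9.** *An $\ell_2$-sum of $(k,\delta,\lambda,R)$-approximable spaces is $(k,5\sqrt k\,\delta,4\lambda,R')$-approximable, where $R'$ depends only on $k,\delta,\lambda,R$.*

Proof. Let $x^j=(x_t^j)_t$, $j\le k$, lie in the unit ball. Put $c_t=\max_j\|x_t^j\|$, so that $\sum c_t^2\le k$. We discard the indices with $c_t=0$. Choose $S_t$ of norm at most $\lambda$ and rank at most $R$ which moves each $x_t^j$ by at most $\delta c_t$.

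By compactness of the Banach–Mazur compacta and of finite-dimensional balls, the indices split into a number of classes bounded in terms of $k,\delta,\lambda,R$, with the following property. For each class $A$ there are a space $H_A$, vectors $z_A^j\in H_A$, and isomorphisms $J_t$ of the range of $S_t$ onto $H_A$ $(t\in A)$ such that
$$
\|J_t\|\le2,\qquad\|J_t^{-1}\|\le2,\qquad\|J_tS_tx_t^j/c_t-z_A^j\|\le\delta .
$$
For $t\in A$ define
$$
(Sx)_t=c_tJ_t^{-1}\,\frac{\sum_{l\in A}c_lJ_lS_lx_l}{\sum_{l\in A}c_l^2}.
$$
Each class contributes rank at most $R$, and $\|S\|\le4\lambda$ by the Cauchy–Schwarz inequality. For $x=x^j$ the fraction is an average of vectors within $\delta$ of $z_A^j$. Hence $\|(Sx^j)_t-S_tx_t^j\|\le4\delta c_t$, and $\|Sx^j-x^j\|\le5\sqrt k\,\delta$. ∎

For each $t\in\mathbb N$ choose $N_t$ satisfying (11) and $N_t\ge n_0(k,1/l,t)$ for all $k,l\le t$. Put
$$
X_t=X_{t,N_t},\qquad X=\Big(\sum_tX_t\Big)_2 .
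$$
The space $X$ is separable. It fails the BAP because $X_t$ fails the $\lambda$-BAP for $\lambda<t/2$.

Let $X_{\mathcal U}$ be an ultrapower of $X$. Let $\Pi_m$ be the projection on $X_{\mathcal U}$ induced by the projection onto the first $m$ summands. These projections are nested and satisfy
$$
\|z\|^2=\|\Pi_mz\|^2+\|z-\Pi_mz\|^2 .
$$
So they converge strongly, and
$$
X_{\mathcal U}=\Big(\sum_t(X_t)_{\mathcal U}\Big)_2\oplus_2X_\infty,\qquad
X_\infty=\bigcap_m\ker\Pi_m .
$$
Each $X_t$ has the UAP, so each $(X_t)_{\mathcal U}$ has the BAP. Hence the first summand has the AP.

Take $z^1,\dots,z^k$ in the unit ball of $X_\infty$, an integer $l$, and $m\ge\max(k,l)$. These vectors belong to the ultrapower of $(\sum_{t>m}X_t)_2$. By Lemma 8 and the choice of $N_t$, every $X_t$ with $t>m$ is $(k,1/l,\lambda_0,R(k,1/l))$-approximable.

Apply Lemma 9 to representatives of the $z^j$ in the unit ball, and take the ultraproduct of the resulting operators. It has finite rank because the ranks are uniformly bounded. Its norm is at most $4\lambda_0$, and it moves each $z^j$ by at most $5\sqrt k/l$. Composing with the contractive projection onto $X_\infty$ preserves these properties. Since $l$ is arbitrary, $X_\infty$ has the $4\lambda_0$-BAP. Therefore $X_{\mathcal U}$ has the AP, and Theorem 2 follows. ∎

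**Remark.** The two theorems use different spaces. I do not know whether a space of nontrivial type all of whose ultrapowers have the AP must have the UAP.
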